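\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\g}{\mathfrak g}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title[Unconditional correlations of low-lying zeros]{Low-lying zeros of quadratic Dirichlet $L$-functions:\\ unconditional correlations for extended support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, without any unproved hypothesis, the $n$-level correlations of the low-lying zeros of quadratic Dirichlet $L$-functions of conductor about $X$, for every $n$ and for total Fourier support less than $2$. This is the whole range known under the Generalized Riemann Hypothesis. The correlations are those of the sine process in every window whose length, measured in mean spacings, tends to infinity, however slowly. For balanced supports no averaging over the height is needed: the joint moments of linear statistics agree with those of the sine process outside a set of heights of measure $O(1/\log X)$, and this bound is best possible. The main tool is a quadratic large sieve inequality on sifted integers whose constant has the optimal order of magnitude.
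\end{abstract}

\maketitle

\section{Introduction}

Montgomery \cite{Mo} discovered that pairs of high zeros of $\zeta(s)$ are correlated like pairs of eigenvalues of large unitary matrices. Rudnick and Sarnak \cite{RS} extended this to $n$-tuples, for test functions whose Fourier transform is supported in $\sum|u_i|<2$. The smoothed form of their theorem does not require the Riemann Hypothesis. The work of Alp\"oge and Furman \cite{AF} has recently shown that unconditional formulas of this kind carry substantial information about the horizontal position of the zeros.

Much less is known unconditionally about the zeros close to the real axis in the family
$$\mathcal F^*(X):=\{L(s,\chi_{8d}): d\text{ odd and squarefree},\ |d|\le X\},\qquad \chi_{8d}=\leg{8d}{\cdot}.$$
Rubinstein \cite{Rub} computed the $n$-level densities for $\sum|u_i|<1$. The range $\sum|u_i|<2$ was reached by \"Ozl\"uk and Snyder \cite{OS} and Katz and Sarnak \cite{KS} for $n=1$, and by Gao \cite{G} and Entin, Roditty-Gershon and Rudnick \cite{ERR} for all $n$. Fiorilli, Parks and S\"odergren \cite{FPS} found the lower order terms for $n=1$ in the same range. All of these results for extended support assume GRH, which is used to bound the prime sums produced by Poisson summation. In this paper we obtain the correlations of the low-lying zeros in the full range $\sum|u_i|<2$ without GRH.

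Put $L:=\log X$. As in \cite{FPS}, we fix an even Schwartz function $w\ge0$, not identically zero, and average over the family by
$$\langle F\rangle:=\sums_{d\text{ odd}}w\Big(\frac dX\Big)F(d)\Big/\sums_{d\text{ odd}}w\Big(\frac dX\Big),$$
where a star restricts a sum to squarefree integers. We write the nontrivial zeros of $L(s,\chi_{8d})$, listed with multiplicity, as $\frac12+i\gamma_j$ with $\gamma_j\in\mathbb C$. Let $\phi_1,\dots,\phi_n$ be Schwartz functions such that $\widehat\phi_i(u)=\int\phi_i(x)e^{-2\pi iux}dx$ is supported in $[-\sigma_i,\sigma_i]$; in particular they extend to entire functions. The $n$-level density at height $t$ is
$$\mathcal D_n(t;X):=\bigg\langle\sum_{j_1,\dots,j_n\text{ distinct}}\ \prod_{i=1}^n\phi_i\Big((\gamma_{j_i}-t)\frac L{2\pi}\Big)\bigg\rangle .$$

\begin{theorem}\label{thm:main}
Suppose that $\sigma_1+\dots+\sigma_n<2$. Fix $t_0\in\R$ and a Schwartz function $\Phi$ with $\int\Phi=1$ and $\widehat\Phi$ compactly supported. Let $H=H(X)\le1$ satisfy $H\log X\to\infty$. Then
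$$\lim_{X\to\infty}\frac1H\int_\R\Phi\Big(\frac{t-t_0}H\Big)\mathcal D_n(t;X)\,dt=\int_{\R^n}\prod_{i=1}^n\phi_i(x_i)\,\det\Big(\frac{\sin\pi(x_i-x_j)}{\pi(x_i-x_j)}\Big)_{i,j\le n}\,dx .$$
\end{theorem}

For $t_0=0$ this is the theorem of Rudnick and Sarnak for the first $N$ zeros of the members of $\mathcal F^*(X)$, where $N\to\infty$ arbitrarily slowly.

Theorem \ref{thm:main} will be deduced from a result which involves no averaging over $t$. Define
$$D(d,t;\phi):=\sum_j\phi\Big((\gamma_j-t)\frac L{2\pi}\Big),\qquad \mathcal M_X(t):=\Big\langle\prod_{i=1}^nD(d,t;\phi_i)\Big\rangle .$$
When $\sum\sigma_i<2$, the corresponding moment of the sine process is
\begin{equation}\label{eq:M}
\mathcal M=\mathcal M(\phi_1,\dots,\phi_n):=\sum_\pi\prod_{\{i\}\in\pi}\widehat\phi_i(0)\prod_{\{i,j\}\in\pi}\int_\R|u|\widehat\phi_i(u)\widehat\phi_j(-u)\,du,
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,n\}$ into singletons and pairs. We call $(\sigma_1,\dots,\sigma_n)$ \emph{balanced} if there is a set $I\subseteq\{1,\dots,n\}$ such that
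\begin{equation}\label{eq:balanced}
\sum_{i\in I}\sigma_i<1\qquad\text{and}\qquad\sum_{i\notin I}\sigma_i<1 .
\end{equation}

\begin{theorem}\label{thm:pointwise}
Suppose that $(\sigma_1,\dots,\sigma_n)$ is balanced. Then $\mathcal M_X(t)\ll\log^n(2+|t|)$ for all real $t$. Moreover, for any fixed $\eps>0$ and $T\ge1$,
$$\operatorname{meas}\big\{t\in[-T,T]:|\mathcal M_X(t)-\mathcal M|>\eps\big\}\ll_{\eps,T}\frac1{\log X}.$$
\end{theorem}

Thus the exceptional heights occupy only a bounded number of mean spacings. For every even $n$, the theorem applies to the $n$-th moment of a linear statistic in the whole range $\sigma<2/n$ that is accessible under GRH. The bound on the measure cannot be improved. Indeed, for $n=1$ and $\sigma_1<1$ the symplectic $1$-level density gives $\mathcal M_X(2\pi x/L)\to\widehat\phi_1(0)-\frac12\phi_1(-x)$, so a neighbourhood of the central point is in general exceptional.

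\begin{remark}
We do not show that the central point is the only exception. At $t=0$ we prove that the balanced moments are bounded, but we do not evaluate them. In particular, we do not remove GRH from the symplectic formulas of \cite{OS,G,FPS}, and we do not go beyond total support $2$.
\end{remark}

No information on the zeros of $L$-functions is used in the proofs, apart from the classical zero-free region for $\zeta(s)$. In particular we use neither zero-density estimates nor the zero-free half-plane announced in \cite{OAI}. The role of GRH is taken over by the following inequality, in which $P^-(m)$ denotes the least prime factor of $m$.

\begin{theorem}\label{thm:sieve}
Fix $0<\delta<1$. Let $2\le z\le M$ and $K\le M^{1-\delta}$. Then, for all complex numbers $c_k$,
\begin{equation}\label{eq:sieve}
\sums_{\substack{M<m\le2M\\P^-(m)>z}}\bigg|\sums_{\substack{k\le K\\k\text{ \emph{odd}}}}c_k\leg mk\bigg|^2\ll_\delta\frac M{\log z}\sum_k|c_k|^2 .
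\end{equation}
\end{theorem}

Inequalities of this type go back to Elliott \cite{El}, whose method needs $K$ to be at most about $M^{1/2}$. Heath-Brown \cite{HB} proved \eqref{eq:sieve} with $M^{1+\eps}$ in place of $M/\log z$. For refinements of the factor $M^\eps$ see \cite{Liu,Dy}, and for logarithmic savings in related bilinear forms see \cite{Wi}. Theorem \ref{thm:pointwise} requires both a bounded implied constant and the full saving $\log z$.

Let us describe the proofs. After Poisson summation, a moment of total support less than $2$ becomes a sum over dual characters of a product of two polynomials, each longer than the dual conductor. Any one dual character could contribute as much as the main term. However, Theorem \ref{thm:sieve} yields a Bessel inequality jointly in the dual character and the height, which shows that the total dual contribution can be large only for a few heights.

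The proof of Theorem \ref{thm:sieve} follows Heath-Brown's plan of alternating Poisson summation with duality, but no step may lose more than a constant. We weight the squarefree integers by Riemann's kernel, whose Mellin transform cancels the factor $1/\zeta(2s)$ (Lemma \ref{lem:poisson}). On the dual side each prime then acts by a $2\times2$ matrix which is nearly a multiple of a unitary matrix (Lemma \ref{lem:small}). We use this for the small primes and the induction hypothesis for the large primes, and we separate the two by a stopping time. The norm of the small primes is cancelled by the density of the integers made of large primes.

\section{Preliminary results for the family $\mathcal F^*(X)$}

Throughout, $X$ is sufficiently large, and implied constants may depend on $w$ and on the test functions. The number of prime factors of a squarefree integer $k$ is denoted by $\omega(k)$.

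\subsection{Explicit formula and character sums}

For a Schwartz function $\phi$ with $\widehat\phi$ compactly supported, put
$$P^\pm(d,t;\phi):=\sum_{p>2}\frac{\log p}L\,\widehat\phi\Big(\pm\frac{\log p}L\Big)\frac{\chi_{8d}(p)}{p^{1/2\pm it}} .$$

\begin{lemma}[Explicit formula]\label{lem:explicit}
For $|t|\le T$ we have
$$D(d,t;\phi)=\widehat\phi(0)-P^+(d,t;\phi)-P^-(d,t;\phi)+O_T(E),\qquad E:=\frac1{1+|t|L}+\frac{|\log(|d|/X)|+\log L}L .$$
For arbitrary real $t$ the same formula holds with the error term $O(\log(2+|t|)+|\log(|d|/X)|)$.
\end{lemma}

\begin{proof}
We apply \cite[Theorem 12.13]{MV}. The conductor and the gamma factor contribute $\widehat\phi(0)(\log|d|)/L+O(\log(2+|t|)/L)$. The primes contribute $-P^+-P^-$, and the powers $p^m$ with $m\ge3$ contribute $O(1/L)$. The squares of primes contribute
$$-\frac1L\sum_\pm\sum_{p\nmid2d}\frac{\log p}{p^{1\pm2it}}\widehat\phi\Big(\pm\frac{2\log p}L\Big),$$
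which is always $O(1)$. The condition $p\nmid2d$ can be dropped at the cost $O(\log\log(16|d|)/L)$. For $|t|\le T$, the prime number theorem and an integration by parts bound what remains by $O_T(1/(1+|t|L))$.
\end{proof}

For all terms in which a power of $X$ can be saved we use Heath-Brown's inequality \cite[Theorem 1]{HB}. Even values of $m$ are included by removing the factor $(\frac2k)$.

\begin{lemma}\label{lem:HB}
For $M,K\ge1$ and $\eps>0$,
$$\sums_{m\le M}\bigg|\sums_{\substack{k\le K\\k\text{ \emph{odd}}}}c_k\leg mk\bigg|^2\ll_\eps(MK)^\eps(M+K)\sum_k|c_k|^2 .$$
\end{lemma}

\subsection{Poisson summation over squarefree integers}

For $x>0$ let
$$V(x):=\sum_{l\ge1}(2\pi^2l^4x^2-3\pi l^2x)e^{-\pi l^2x}.$$
The Mellin transform of $V$ is $\xi(2v)=v(2v-1)\pi^{-v}\Gamma(v)\zeta(2v)$. The functional equation of $\xi$ gives $V(x)=x^{-1/2}V(1/x)$. Hence $V$ decays rapidly at $0$ and $\infty$, and it is positive everywhere because it is positive for $x\ge1$.

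Let $\lambda_\ell$ be supported on squarefree $\ell\le X$, with $|\lambda_\ell|\le3^{\omega(\ell)}$. Put $\nu(m):=\sum_{\ell\mid m}\lambda_\ell$ and
\begin{equation}\label{eq:S}
S(q):=\sums_{m\ge1}\nu(m)\leg mqV\Big(\frac mM\Big).
\end{equation}
To state the dual expression for $S(q)$ we define
$$\g_p^0(s):=\frac{p^{-1}-p^{-2-2s}}{1-p^{-2-2s}},\qquad \g_p^1(s):=\frac{(1-p^{-1})p^{-1-2s}}{1-p^{-2-2s}},$$
$$\Lambda_s(h,q):=\sum_{(\ell,q)=1}\lambda_\ell\prod_{p\mid\ell,\ p\nmid h}\g_p^0(s)\prod_{p\mid(\ell,h)}\g_p^1(s),$$
and
$$G(v-1):=\pi^{-1/2}v(2v-1)\zeta(2-2v)\frac{\Gamma(v)\Gamma(\frac{1-v}2)}{\Gamma(\frac v2)} .$$
The function $G$ is holomorphic in the strip $-1<\Re s<0$, where by Stirling's formula
\begin{equation}\label{eq:G}
G(s)\ll e^{-|\operatorname{Im}s|}/|s| .
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $1\le M\le X^2$, and let $q\equiv1\pmod4$ be squarefree with $1<q\le X^2$. Then, for any $0<\beta<1$,
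$$S(q)=M\sums_{h\le X^{100}}\leg hq\frac1{2\pi i}\int_{(-\beta)}G(s)(hM)^s\Lambda_s(h,q)\prod_{p\mid q}\frac{p^{-s}-p^s}{\sqrt p\,(1-p^{-2-2s})}\,ds+O(X^{-2}).$$
\end{lemma}

\begin{proof}
The character $\chi=(\frac\cdot q)$ is even and primitive, and $\sum^*_m\chi(m)m^{-v}=L(v,\chi)/L(2v,\chi^2)$. By Mellin inversion,
\begin{equation}\label{eq:mellin}
S(q)=\frac1{2\pi i}\int_{(2)}v(2v-1)\pi^{-v}\Gamma(v)M^v\frac{L(v,\chi)}{\prod_{p\mid q}(1-p^{-2v})}\sum_{(\ell,q)=1}\lambda_\ell\prod_{p\mid\ell}\frac{\chi(p)}{p^v+\chi(p)}\,dv,
\end{equation}
the factor $\zeta(2v)$ having cancelled. We move the contour to $\Re v=\frac14$. There the functional equation gives
$$L(v,\chi)=\Big(\frac q\pi\Big)^{\frac12-v}\frac{\Gamma(\frac{1-v}2)}{\Gamma(\frac v2)}\zeta(2-2v)\prod_{p\mid q}(1-p^{2v-2})\prod_{p\mid\ell}\big(1+\chi(p)p^{v-1}\big)\sums_{(h,\ell)=1}\chi(h)h^{v-1}.$$
The last series converges for $\Re v<\frac12$, because
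\begin{equation}\label{eq:partial}
\sums_{h\le x,\ (h,\ell)=1}\chi(h)\ll2^{\omega(\ell)}q\sqrt x .
\end{equation}
Put $v=1+s$. For $p\nmid q$ we have the identity
$$\big(1+\chi(p)p^s\big)\frac{\chi(p)}{p^{1+s}+\chi(p)}=\g_p^0(s)+\g_p^1(s)\chi(p)p^s .$$
Multiplying out over $p\mid\ell$, we obtain a series over all squarefree $h$ with terms $\chi(h)h^s\Lambda_s(h,q)$. By \eqref{eq:partial} and partial summation, the terms with $h>X^{100}$ contribute $O(X^{-2})$. Finally, $q^{-1/2-s}\prod_{p\mid q}(1-p^{2s})=\prod_{p\mid q}p^{-1/2}(p^{-s}-p^s)$. In each of the remaining terms the contour can be moved freely within $-1<\Re s<0$.
\end{proof}

\section{The large sieve on sifted integers}

We prove Theorem \ref{thm:sieve} by induction. For $\sigma\le1$ and $\Delta>0$, let $\mathcal P(\sigma,\Delta)$ be the following statement: the inequality \eqref{eq:sieve} holds, with an implied constant depending only on $\sigma$ and $\Delta$, whenever $X$ is large and
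$$M\le X^\sigma,\qquad1\le K\le MX^{-\Delta},\qquad2\le z\le X .$$
We fix a smooth function $\psi:\R\to[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.

\subsection{Large primes}

The statement $\mathcal P(\sigma,\Delta)$ will be used in the following hybrid form. Its proof is Gallagher's argument \cite{Ga}.

\begin{lemma}\label{lem:hybrid}
Assume $\mathcal P(\sigma,\Delta)$, fix $\eta>0$ and put $\Psi(x):=\psi((x-\Delta)/\eta)$. Let $2\le y\le X$. Let $c_a(\tau)$ be supported on squarefree $a\le X^\sigma$ with $P^-(a)>y$, and suppose that $c_a(\tau)$ and its first two derivatives are bounded by $C_a$. Then, uniformly in $\tau_0$,
$$\sums_{h\ge1}\int_{\tau_0}^{\tau_0+1}\bigg|\sum_a\frac{c_a(\tau)}{a^{1/2+i\tau}}\leg ha\Psi\Big(\frac{\log(a/h)}L\Big)\bigg|^2d\tau\ll\frac1{\log y}\sum_aC_a^2 .$$
\end{lemma}

\begin{proof}
On $[\tau_0,\tau_0+1]$ we can write $c_a(\tau)=\int\widetilde c_a(v)e^{iv\tau}dv$ with $\widetilde c_a(v)\ll C_a/(1+v^2)$. By Minkowski's inequality we may therefore assume that $c_a$ is constant, and then that $\tau_0=0$. Plancherel's theorem gives
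$$\int_0^1\Big|\sum_ax_aa^{-i\tau}\Big|^2d\tau\ll\int_0^\infty\Big|\sum_{N<a\le2N}x_a\Big|^2\frac{dN}N .$$
For given $N$, only $h\le NX^{-\Delta}$ contribute. After imposing this restriction, we remove $\Psi$ by Fourier inversion. This costs $O(1)$, since the argument of $\Psi$ stays in a bounded interval. The dual form of $\mathcal P(\sigma,\Delta)$ and quadratic reciprocity bound the sum over $h$ by
$$\ll\frac N{\log y}\sum_{N<a\le2N}\frac{|c_a|^2}a .$$
Integrating over $N$ completes the proof.
\end{proof}

\subsection{Small primes}

For squarefree $k,k'$ we write $k\circ k':=kk'/(k,k')^2$.

\begin{lemma}\label{lem:small}
Fix $A\ge1$. Let $e^{8A}\le y\le X$, $u:=L/\log y$ and $s:=-A/\log y+i\tau$. Let $h\ge1$, and put
$$\epsilon_p:=\leg hp\frac{p^{-s}-p^s}{\sqrt p}\kappa_p,\qquad\text{where }\kappa_p=1+O(1/p).$$
Let $U$ be the matrix with entries $\prod_{p\mid k\circ k'}\epsilon_p$, indexed by the odd squarefree $k,k'\le X$ having no prime factor greater than $y$. Then its operator norm satisfies
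$$\|U\|\ll_Ae^{2u}\exp\bigg(\sum_{p\le y,\ p\nmid h}\frac{1-\cos(2\tau\log p)}p\bigg).$$
\end{lemma}

\begin{proof}
Put $\rho=\rho_p:=p^{-1/\log y}$. After division of its entries by $(kk')^{1/\log y}$, the matrix $U$ becomes a submatrix of
$$\bigotimes_{2<p\le y}N_p,\qquad N_p:=\begin{pmatrix}1&\rho\epsilon_p\\\rho\epsilon_p&\rho^2\end{pmatrix}.$$
Since $k^{1/\log y}\le e^u$, it follows that $\|U\|\le e^{2u}\prod_p\|N_p\|$. We have $\epsilon_p=i\alpha+\alpha'+O_A(p^{-3/2})$, where
$$\alpha=-2\leg hp\frac{\sin(\tau\log p)}{\sqrt p}\in\R,\qquad\alpha'\ll_A\frac{\log p}{\sqrt p\,\log y}.$$
The matrix $\big(\begin{smallmatrix}1&i\alpha\\i\alpha&1\end{smallmatrix}\big)$ is $\sqrt{1+\alpha^2}$ times a unitary matrix. For unit vectors $x,x'\in\mathbb C^2$, the product of the lengths of $(x_1,\rho x_2)$ and $(x_1',\rho x_2')$ is at most $1-\frac12(1-\rho^2)(|x_2|^2+|x_2'|^2)$. Therefore
\begin{align*}
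|\langle N_px,x'\rangle|&\le\sqrt{1+\alpha^2}-\tfrac12(1-\rho^2)(|x_2|^2+|x_2'|^2)+|\alpha'|(|x_2|+|x_2'|)+O_A(p^{-3/2})\\
&\le\sqrt{1+\alpha^2}+\frac{|\alpha'|^2}{1-\rho^2}+O_A(p^{-3/2}).
\end{align*}
As $1-\rho^2\gg\log p/\log y$, we obtain
$$\|N_p\|\le\exp\Big(\frac{\alpha^2}2+O_A\Big(\frac{\log p}{p\log y}+p^{-3/2}\Big)\Big).$$
The error terms have bounded sum over $p\le y$. Also $\alpha^2/2$ equals $(1-\cos(2\tau\log p))/p$ if $p\nmid h$, and vanishes otherwise.
\end{proof}

\subsection{The induction step}

\begin{proposition}\label{prop:step}
Let $0<\delta<1$ and $\eta:=\delta^2/20$. Suppose that $\sigma\le1$ and $\Delta-5\eta\ge\delta/2$. Then $\mathcal P(\sigma-\delta/2,\Delta-5\eta)$ implies $\mathcal P(\sigma,\Delta)$.
\end{proposition}

\begin{proof}
Put $A:=8/\eta$, and let $Y\ge e^{8A}$ be a large constant. Implied constants may depend on $\delta,\sigma$ and $\Delta$. We may assume that the $c_k$ are supported in a single class modulo $4$, and that $\sum|c_k|^2=1$. Note that $M\ge X^{\Delta}$ and $K\le X^{\sigma-\delta/2}$.

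\medskip\noindent\emph{Step 1: the sieve weight.}
Replace $z$ by $\min(\max(z,Y),X^{\eta/20})$. Fix a smooth function $F$ supported in $[-1,1]$ with $F(0)=1$ and $|F|\le1$. Following \cite[Appendix D]{GT}, put
$$\nu(m):=\bigg(\sum_{\ell\mid m,\ P^-(\ell)>Y}\mu(\ell)F\Big(\frac{\log\ell}{\log z}\Big)\bigg)^2=\sum_{\ell\mid m}\lambda_\ell ,$$
with the convention $P^-(1)=\infty$. Then $\nu(m)=1$ for every $m$ in the original sum \eqref{eq:sieve}. The $\lambda_\ell$ are supported on $\ell\le z^2$ and satisfy $|\lambda_\ell|\le3^{\omega(\ell)}$.

Write $e^xF(x)=\int\widetilde F(v)e^{-ivx}dv$, where $\widetilde F$ decays rapidly. Define $\theta_p=\theta_p(v,v')$ by
$$1-\theta_p:=\big(1-p^{-(1+iv)/\log z}\big)\big(1-p^{-(1+iv')/\log z}\big)\quad\text{for }Y<p\le z,$$
and $\theta_p:=0$ for all other $p$. Then $\lambda_\ell=\iint\widetilde F(v)\widetilde F(v')\prod_{p\mid\ell}(-\theta_p)\,dv\,dv'$. Moreover
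\begin{equation}\label{eq:theta}
|\theta_p|\le3,\qquad\sum_{Y<p\le z}\frac{|1-\theta_p|}p\ll\log(2+|v|).
\end{equation}
In the half-plane $\Re s\ge-\frac14$ we have $\g_p^0=p^{-1}+O(p^{-3/2})$ and $\g_p^1=p^{-1-2s}+O(p^{-3/2})$. Hence $|\theta_p\g_p^0|$ and $|\theta_p\g_p^1|$ are at most $\frac12$ if $Y$ is large. For $(h,q)=1$ it follows that
\begin{equation}\label{eq:factor}
\Lambda_s(h,q)\prod_{p\mid q}(1-p^{-2-2s})^{-1}=\iint\widetilde F(v)\widetilde F(v')\,\Pi_s(h)\prod_{p\mid q}\kappa_p(s)\,dv\,dv',
\end{equation}
where
$$\Pi_s(h):=\prod_p(1-\theta_p\g_p^0)\prod_{p\mid h}\frac{1-\theta_p\g_p^1}{1-\theta_p\g_p^0},\qquad\kappa_p(s):=\frac1{(1-p^{-2-2s})(1-\theta_p\g_p^0)} .$$
In the same half-plane $\kappa_p$ is holomorphic, $\kappa_p=1+O(1/p)$, and $|\kappa_p|\le2$ for $p>Y$. By \eqref{eq:theta},
\begin{equation}\label{eq:Pi1}
\Pi_s(1)\ll(2+|v|)^{O(1)}/\log z .
\end{equation}

\medskip\noindent\emph{Step 2: the diagonal.}
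For squarefree $m$ we have
$$\sum_{k,k'}c_k\overline{c_{k'}}\leg m{k\circ k'}=\sum_{g\mid m}\bigg|\sum_{(k,m)=g}c_k\leg m{k/g}\bigg|^2\ge\bigg|\sum_kc_k\leg mk\bigg|^2 .$$
So the left-hand side of \eqref{eq:sieve} is $\ll\sum_{k,k'}c_k\overline{c_{k'}}S(k\circ k')$, with $S$ as in \eqref{eq:S}. The terms $k=k'$ contribute $S(1)$. Formula \eqref{eq:mellin} also holds for $q=1$. Moving its contour to the line of real part $\frac34$, and using \eqref{eq:factor} and \eqref{eq:Pi1}, we get
$$S(1)\ll M|\Lambda_0(1,1)|+M^{3/4}z^2\ll M/\log z .$$
To the terms $k\ne k'$ we apply Lemma \ref{lem:poisson} with $q=k\circ k'$. Its error term contributes $O(1)$.

\medskip\noindent\emph{Step 3: a stopping time.}
We expand $\prod_{p\mid q}(p^{-s}-p^s)=\sum_{ab=q}\mu(b)(b/a)^s$. Put $y_j:=X^{2^{-j}}$, and let $J$ be the largest index with $y_J\ge Y$. Let $a_j$ and $b_j$ be the parts of $a$ and $b$ composed of primes greater than $y_j$, and set
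$$x_j:=\frac{\log(hMb_j/a_j)}L,\qquad\psi_j:=\psi(x_j/\eta).$$
Since $a_0=b_0=1$ and $M\ge X^{2\eta}$, we have $\psi_0=1$. Therefore
$$1=\sum_{j=1}^J\psi_0\cdots\psi_{j-1}(1-\psi_j)+\psi_0\cdots\psi_J .$$
Inserting this identity, we write the off-diagonal contribution as $M(T_1+\dots+T_J+T_\infty)$. The cutoffs do not depend on $s$, so we may choose the contour separately in each piece.

\medskip\noindent\emph{Step 4: separation of variables in $T_j$.}
Fix $1\le j\le J$ and put $y:=y_j$ and $u:=2^j=L/\log y$. We take $s=-\beta+i\tau$ with $\beta:=A/\log y\le\frac18$. Write
$$k=k_0\,g\,a'b',\qquad k'=k_0'\,g\,a''b'',\qquad a_j=a'a'',\qquad b_j=b'b''.$$
Here $k_0$ and $k_0'$ are composed of primes at most $y$, all other variables are composed of primes greater than $y$, and $(a'b',a''b'')=1$.

If $a'$ has exactly $l$ prime factors in $(y,y^2]$, let $r(a')$ be the product of the smallest $\lfloor\eta l\rfloor$ of them. Thus $r(a')\le X^\eta$. We define $r(a'')$ in the same way.

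In $T_j$ we have $x_j\le2\eta$, and so $a'a''\ge hMX^{-2\eta}$. Since $a',a''\le MX^{-\Delta}$, it follows that $h\le X$ and that
$$\frac{a'}{r(a')},\ \frac{a''}{r(a'')}\ \ge\ hX^{\Delta-3\eta}.$$
Let $\Psi(x):=\psi((x-\Delta+5\eta)/\eta)$. Without changing $T_j$, we may restrict to $h\le X$ and insert the factors $\Psi(L^{-1}\log(a'/(r(a')h)))$ and $\Psi(L^{-1}\log(a''/(r(a'')h)))$.

Next, since $X^\beta=e^{Au}$,
\begin{equation}\label{eq:rankin}
\Big(\frac{hMb_j}{a_j}\Big)^{-\beta}\psi_0\cdots\psi_{j-1}(1-\psi_j)=\Big(\frac{a_jb_{j-1}}{a_{j-1}b_j}\Big)^{\beta}\psi_0\cdots\psi_{j-2}\cdot e^{-Aux_{j-1}}\psi_{j-1}\cdot(1-\psi_j).
\end{equation}
All the $x_i$ lie in $[-4,4]$. On this interval each of the functions of $x_i$ on the right is the Fourier transform of a measure of mass $O(1)$. For $e^{-Aux}\psi(x/\eta)$ the mass can be taken to be $O(u^2e^{-A\eta u})$. Hence \eqref{eq:rankin} is a superposition, of total mass
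\begin{equation}\label{eq:mass}
\ll u^{O(1)}e^{-A\eta u}=u^{O(1)}e^{-8u},
\end{equation}
of functions $\alpha_0(h)\alpha_1(a_j)\alpha_2(b_j)$. Here $|\alpha_0|=1$, and $\alpha_1,\alpha_2$ are multiplicative. Their values at $p$ have modulus at most $e^{2A}$ for $y<p\le y^2$, and modulus $1$ for $p>y^2$.

Finally we apply \eqref{eq:factor}, and detect the condition $(a'b',a''b'')=1$ by summing $\mu(f)$ over the common divisors $f$. Then $T_j$ is a superposition, over $v,v'$ and $\alpha_0,\alpha_1,\alpha_2$, of expressions bounded by
\begin{equation}\label{eq:Tj}
\int_\R|G(s)|\sums_{h\le X}|\Pi_s(h)|\,\|U\|\sum_{g,f}\|B_{g,f}(h,\tau)\|\,\|B'_{g,f}(h,\tau)\|\,d\tau .
\end{equation}
Here $U$ is the matrix of Lemma \ref{lem:small}. The vector $B_{g,f}(h,\tau)$ is indexed by $k_0$ and has the coordinates
$$\sum_{f\mid a'b'}c_{k_0ga'b'}\,\alpha_1(a')\alpha_2(b')\mu(b')\frac{(b'/a')^{i\tau}}{\sqrt{a'b'}}\leg h{a'b'}\Psi\Big(\frac1L\log\frac{a'}{r(a')h}\Big)\prod_{p\mid a'b'}\kappa_p(s).$$
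The vector $B'_{g,f}$ is defined in the same way, with $\overline c$ in place of $c$.

\medskip\noindent\emph{Step 5: the estimate for $T_j$.}
An integer $h\le X$ has at most $u$ prime factors greater than $y$, and each of them changes $|\Pi_s|$ by a factor at most $3$. For $Y<p\le\min(y,z)$ we have
$$\frac{1-\theta_p\g_p^1}{1-\theta_p\g_p^0}=1+\frac{1-p^{-2i\tau}}p+O\Big(\frac{|1-\theta_p|}p+\frac{\log p}{p\log y}+p^{-3/2}\Big).$$
Together with \eqref{eq:theta} and \eqref{eq:Pi1}, this gives
$$\Pi_s(h)\ll\frac{(2+|v|)^{O(1)}3^u}{\log z}\exp\bigg(\sum_{p\le y,\ p\mid h}\frac{1-\cos(2\tau\log p)}p\bigg).$$
The primes in this sum are precisely those omitted in Lemma \ref{lem:small}. Furthermore
$$\exp\bigg(\sum_{p\le y}\frac{1-\cos(2\tau\log p)}p\bigg)\asymp\frac{\zeta(1+1/\log y)}{|\zeta(1+1/\log y+2i\tau)|}\ll1+|\tau|\log y\ll|s|\log y .$$
By \eqref{eq:G} we conclude that, uniformly for $h\le X$,
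\begin{equation}\label{eq:smallbound}
|G(s)|\,|\Pi_s(h)|\,\|U\|\ll(2+|v|)^{O(1)}(3e^2)^u\,e^{-|\tau|}\,\frac{\log y}{\log z}.
\end{equation}

We now turn to $B_{g,f}$. Fix $k_0$, $b'$ and $r=r(a')$. Then $|\alpha_1(a')|\le A_1^{\omega(r)+1}$ with $A_1:=e^{2A/\eta}$. By Cauchy's estimates, the product of the $\kappa_p(s)$ and its first two derivatives in $\tau$ are $O(2^u)$. We apply Lemma \ref{lem:hybrid}, with the hypothesis $\mathcal P(\sigma-\delta/2,\Delta-5\eta)$, to the sum over $a'/r$. We then sum over $b'$ and $r$ by the inequalities of Minkowski and Cauchy--Schwarz, using
$$\sum_{b',r}\frac{|\alpha_2(b')|^2A_1^{2\omega(r)}}{b'r}\ll\prod_{y<p\le X}\Big(1+\frac1p\Big)\ll u .$$
Each $k$ arises from at most $5^u$ choices of $(g,f,a',b')$. Hence
\begin{equation}\label{eq:largebound}
\sum_{g,f}\sums_{h}\int_{\tau_0}^{\tau_0+1}\|B_{g,f}(h,\tau)\|^2d\tau\ll\frac{u\,20^u}{\log y},
\end{equation}
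and the same bound holds for $B'_{g,f}$.

When we insert \eqref{eq:smallbound} and \eqref{eq:largebound} into \eqref{eq:Tj}, the factors $\log y$ cancel. We multiply by \eqref{eq:mass} and integrate over $v$ and $v'$. Since $60e^2<e^7$, the result is $T_j\ll u^{O(1)}e^{-u}/\log z$. Summing over $u=2^j$ gives
$$T_1+\dots+T_J\ll1/\log z .$$

\medskip\noindent\emph{Step 6: the estimate for $T_\infty$.}
Here we take $\Re s=-1+\eps$ and use the original definition of $\Lambda_s(h,q)$, treating each $\ell\le z^2$ separately. On this line the term indexed by $\ell$ is $O(X^\eps\ell)$. So the sum over $\ell$ costs a factor $X^\eps z^4\le X^{\eps+\eta/5}$. We may add the terms $k=k'$ to $T_\infty$, since they contribute $O(X^{\eta/5+O(\eps)}/M)$.

Write $k=gk_1$ and $k'=gk_2$, where now $g=(k,k')$. Put $k_1=a'b'$ and $k_2=a''b''$, with $a=a'a''$ and $b=b'b''$. We split $h,a',b',a'',b''$ into dyadic ranges, so that $h\asymp H_1$, $k_1\asymp K_1$ and $k_2\asymp K_2$, say with $K_1\le K_2\ll K$. We discard the ranges on which $\psi_J$ vanishes identically. As $y_J<Y^2$ is bounded, on each remaining range
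$$\frac{hMb}a\gg\max\Big(X^\eta,\frac{H_1M}{K_1K_2}\Big).$$
We separate the variables in $\psi_0\cdots\psi_J$ by Fourier inversion, at the cost $e^{O(J)}=L^{O(1)}$. We detect $(k_1,k_2)=1$ as in Step 4. The Cauchy--Schwarz inequality, Lemma \ref{lem:HB} and the divisor bound show that each range contributes
\begin{align*}
&\ll X^{\eta/5+O(\eps)}\min\Big(X^{-\eta},\frac{K_1K_2}{H_1M}\Big)\Big(1+\frac{H_1}{K_1}\Big)^{1/2}\Big(1+\frac{H_1}{K_2}\Big)^{1/2}\\
&\ll X^{\eta/5+O(\eps)}\Big(X^{-\eta}+\frac{K_2}M\Big).
\end{align*}
Taking $\eps$ small, we find that $T_\infty\ll X^{-\eta/2}$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sieve}]
Let $N:=\lfloor2/\delta\rfloor$. Then $1-N\delta/2<\delta/2\le\delta-5N\eta$, so $\mathcal P(1-N\delta/2,\delta-5N\eta)$ is vacuously true. Applying Proposition \ref{prop:step} $N$ times, we obtain $\mathcal P(1,\delta)$. The theorem follows on taking $X=M$, the case of bounded $M$ being trivial.
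\end{proof}

In particular, Lemma \ref{lem:hybrid} holds unconditionally for $\sigma=1$ and every $0<\Delta<1$.

\section{Prime sums with extended support}

In this section we fix $n\ge1$ and balanced $(\sigma_1,\dots,\sigma_n)$. We choose $0<\delta<1$ such that both sums in \eqref{eq:balanced} are at most $1-\delta$. Let $\epsilon_1,\dots,\epsilon_n$ be signs. Let $a_i(p)$ be arbitrary complex numbers, supported on the odd primes $p\le X^{\sigma_i}$, with $|a_i(p)|\le(\log p)/L$. Put
\begin{equation}\label{eq:Z}
Z(d,t):=\sum_{p_1,\dots,p_n\text{ distinct}}\ \prod_{i=1}^n\frac{a_i(p_i)\chi_{8d}(p_i)}{p_i^{1/2+i\epsilon_it}} .
\end{equation}

\begin{proposition}\label{prop:Z}
The following estimates hold uniformly in the $a_i$. For all $M\ge1$ and $t\in\R$,
\begin{equation}\label{eq:Zbound}
\sums_{\substack{|d|\le M\\d\text{ \emph{odd}}}}|Z(d,t)|\ll M+X^{1-\delta/4}.
\end{equation}
For fixed $\eps_0>0$ and $T\ge1$,
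\begin{equation}\label{eq:Zmean}
\int_{-T}^T\max\big(|\langle Z(d,t)\rangle|-\eps_0,\,0\big)\,dt\ll_{\eps_0,T}\frac1L .
\end{equation}
\end{proposition}

\begin{proof}
Colour the primes up to $X$ independently and uniformly with the colours $1,\dots,n$. The probability that $p_i$ receives the colour $i$ for every $i$ is $n^{-n}$ if the $p_i$ are distinct, and $0$ otherwise. By convexity we may thus assume that the $a_i$ have disjoint supports. Then $Z$ is a product of $n$ sums over primes.

The product of the sums with $i\in I$ has the form $\sum_kc_k\chi_{8d}(k)$. Here $k\le X^{1-\delta}$ is odd and squarefree, and $\sum|c_k|^2\ll1$. The same is true of the product over $i\notin I$. Now \eqref{eq:Zbound} follows from the Cauchy--Schwarz inequality. We use Lemma \ref{lem:HB} for $|d|\le X^{1-\delta/2}$, and Theorem \ref{thm:sieve} with $z=2$ on the larger dyadic ranges.

For \eqref{eq:Zmean} we first change the weight. For a bounded function $f$ on $(0,\infty)$ put
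$$\|f\|:=\sum_{j\in\mathbb Z}2^j\sup_{2^j<x\le2^{j+1}}|f(x)| .$$
By \eqref{eq:Zbound} we have $\sum^*_d|f(|d|/X)Z(d,t)|\ll(\|f\|+o(1))X$, uniformly in $t$. Both $e^vw(e^v)$ and $e^vV(e^v)$ are Schwartz functions of $v$. The Fourier transform of the latter has no real zeros, because $\xi(2+2i\tau)\ne0$. Hence every function whose Fourier transform is smooth and compactly supported is a convolution of $e^vV(e^v)$ with a Schwartz function. Such functions are dense in the Schwartz space. Approximating the convolution by Riemann sums, we see that $w$ is a limit, in the norm $\|\cdot\|$, of finite linear combinations of dilates of $V$; this is Wiener's argument. So it suffices to prove \eqref{eq:Zmean} with $\langle Z\rangle$ replaced by
$$\mathcal Z(t):=\frac1M\sums_{d\text{ odd}}V\Big(\frac{|d|}M\Big)Z(d,t),$$
where $M/X$ is a fixed positive constant.

Take $\lambda_1=1$, $\lambda_2=-1$ and $\lambda_\ell=0$ otherwise. For $q=p_1\cdots p_n$ we have
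$$\sums_{d\text{ odd}}V\Big(\frac{|d|}M\Big)\chi_{8d}(q)=\bigg(\leg2q+\leg{-2}q\bigg)S(q),$$
and the first factor on the right vanishes unless $q\equiv1\pmod4$. We apply Lemma \ref{lem:poisson} and absorb $(\frac{\pm2}p)$ into $a_i(p)$. Up to an error $O(1/X)$, this expresses $\mathcal Z(t)$ as a sum of two terms of the form
\begin{equation}\label{eq:dualZ}
\sums_{h\le X^{100}}\frac1{2\pi i}\int_{(-\beta)}G(s)(hM)^s\Lambda_s(h,1)\prod_{i=1}^nQ_i(h,s,t)\,ds,
\end{equation}
where
$$Q_i(h,s,t):=\sum_p\frac{a_i(p)}{p^{1+i\epsilon_it}}\,\frac{p^{-s}-p^s}{1-p^{-2-2s}}\leg hp .$$
The factor $\Lambda_s(h,1)$ is bounded on the two contours used below.

Put $\eta:=\delta/(6n)$. Splitting each $a_i$ into $O(1)$ pieces, we may assume that it is supported in $(X^{u_i},X^{u_i+\eta}]$, where $u_i\le\sigma_i$ is a nonnegative multiple of $\eta$. Let
$$U_1:=\sum_{i\in I}u_i,\qquad U_2:=\sum_{i\notin I}u_i,\qquad N_j:=X^{U_j+n\eta},\qquad K_0:=N_1N_2X^{\eta-1}.$$
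For $j=1,2$ we then have
\begin{equation}\label{eq:K0}
N_j\le X^{1-5\delta/6},\qquad K_0\le X^{U_j-\delta/2}.
\end{equation}

For $h>K_0$ we take $\beta=1-\eps$. The products of the $Q_i$ over $i\in I$ and over $i\notin I$ have bounded coefficients. They are supported on odd squarefree integers up to $N_1$ and $N_2$ respectively. By Lemma \ref{lem:HB}, a dyadic range $h\asymp H_1$ with $H_1\gg K_0$ contributes
$$\ll X^{O(\eps)}\frac{\big(N_1N_2(H_1+N_1)(H_1+N_2)\big)^{1/2}}{H_1X}\ll X^{O(\eps)}\bigg(X^{-\eta}+\Big(\frac{N_1+N_2}X\Big)^{1/2}\bigg).$$
So the terms with $h>K_0$ contribute $O(X^{-\eta/2})$ to \eqref{eq:dualZ}, for every $t$.

For $h\le K_0$ we take $s=-1/L+i\tau$. By \eqref{eq:G}, these terms contribute
\begin{equation}\label{eq:Fint}
\ll\int_\R\frac{\mathcal E(t,\tau)\,e^{-|\tau|}}{|\tau|+1/L}\,d\tau,\qquad\text{where }\ \mathcal E(t,\tau):=\sums_{h\le K_0}\prod_{i=1}^n|Q_i(h,s,t)| .
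\end{equation}
We claim that, uniformly in all the parameters,
\begin{equation}\label{eq:claim}
\int_{t_1}^{t_1+1}\mathcal E(t,\tau)\,dt\ll\frac1L,\qquad\int_{\tau_1}^{\tau_1+1}\mathcal E(t,\tau)\,d\tau\ll\frac1L .
\end{equation}

Each $Q_i$ is trivially $O(1)$, and we use this bound when $u_i=0$. Each of the other $Q_i$ is a sum of two terms of the form
$$\sum_pb(p,\tau)\leg hp p^{-1\pm it\pm i\tau},$$
where $b(p,\tau)$ and its first two derivatives in $\tau$ are $O((\log p)/L)$. The Legendre symbol is real, so the complex conjugate of such a term has the same form with both signs reversed. Only absolute values occur in $\mathcal E$. For the first estimate in \eqref{eq:claim} we may therefore assume that every factor involves $p^{-it}$, and for the second that every factor involves $p^{-i\tau}$.

We separate the factors with $i\in I$ from those with $i\notin I$ by the Cauchy--Schwarz inequality. To each product we apply Lemma \ref{lem:hybrid} with $\sigma=1$, $\Delta=\delta/6$ and $y=X^\eta$. By \eqref{eq:K0}, the factor $\Psi$ is identically $1$ for $h\le K_0$. Also $\sum C_a^2\ll\prod_i\sum_{p\le X}(\log p)^2/(pL^2)\ll1$. This proves \eqref{eq:claim}.

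Let $R$ be a large constant. By the second estimate in \eqref{eq:claim}, the range $|\tau|>R/L$ contributes $O(1/R)$ to \eqref{eq:Fint} for every $t$. By the first, the contribution of the range $|\tau|\le R/L$ has integral $O_T((\log R)/L)$ over $|t|\le T$. Choosing $R$ in terms of $\eps_0$, we obtain \eqref{eq:Zmean}.
\end{proof}

\section{Correlations of the zeros}

We can now prove the two main theorems.

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Fix signs $\epsilon_i$, and write $P_i:=P^{\epsilon_i}(d,t;\phi_i)=\sum_pb_i(p)$. For $\mathcal S\subseteq\{1,\dots,n\}$, let $Z_{\mathcal S}$ be the sum of $\prod_{i\in\mathcal S}b_i(p_i)$ over distinct primes, with $Z_\emptyset=1$. Put $C_{\mathcal S}:=\sum_p\prod_{i\in\mathcal S}b_i(p)$. Let $x_1,\dots,x_n$ be commuting variables with $x_i^2=0$, and write $x^{\mathcal S}=\prod_{i\in\mathcal S}x_i$. Taking the logarithm of $\prod_p(1+\sum_ix_ib_i(p))=\sum_{\mathcal S}Z_{\mathcal S}x^{\mathcal S}$, we find that
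\begin{equation}\label{eq:wick}
\exp\Big(\sum_iP_ix_i\Big)=\Big(\sum_{\mathcal S}Z_{\mathcal S}x^{\mathcal S}\Big)\exp\Big(\sum_{|\mathcal S|\ge2}(-1)^{|\mathcal S|}(|\mathcal S|-1)!\,C_{\mathcal S}x^{\mathcal S}\Big).
\end{equation}
We have $C_{\mathcal S}\ll L^{-3}$ for $|\mathcal S|\ge3$, and $C_{\{i,j\}}\ll1$. For $|t|\le T$ the prime number theorem gives, as in Lemma \ref{lem:explicit},
$$C_{\{i,j\}}=\mathbf 1_{\epsilon_i\ne\epsilon_j}\int_0^\infty u\,\widehat\phi_i(\epsilon_iu)\widehat\phi_j(-\epsilon_iu)\,du+O_T(E).$$
Summed over the signs, the main term becomes $\int_\R|u|\widehat\phi_i(u)\widehat\phi_j(-u)\,du$. Lemma \ref{lem:explicit} and \eqref{eq:wick} now show that, for $|t|\le T$,
\begin{equation}\label{eq:expansion}
\prod_{i=1}^nD(d,t;\phi_i)=\mathcal M+\sum_{\mathcal S\ne\emptyset,\ \epsilon}c_{\mathcal S,\epsilon}Z_{\mathcal S}+O_T\Big((E+E^n)\sum_{\mathcal S,\epsilon}|Z_{\mathcal S}|\Big).
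\end{equation}
Here $\epsilon$ runs over the choices of signs, and the constants $c_{\mathcal S,\epsilon}$ depend only on the $\phi_i$.

For $\mathcal S\neq\emptyset$, the sum $Z_{\mathcal S}$ is a constant multiple of a sum of the form \eqref{eq:Z} with balanced supports. By \eqref{eq:Zbound}, for all $\mathcal S$ and all real $t$,
$$\big\langle(1+|\log(|d|/X)|)^n|Z_{\mathcal S}|\big\rangle\ll1 .$$
Together with \eqref{eq:wick} and the last assertion of Lemma \ref{lem:explicit}, this gives $\mathcal M_X(t)\ll\log^n(2+|t|)$. It also shows that the error term in \eqref{eq:expansion} has average
$$\ll_T\frac1{1+|t|L}+\frac{\log L}L .$$
This is less than $\eps/2$ outside an interval of length $O_{\eps,T}(1/L)$. By \eqref{eq:Zmean} and Markov's inequality, the average of the sum over $\mathcal S\ne\emptyset$ has modulus less than $\eps/2$ outside a set of measure $O_{\eps,T}(1/L)$. The theorem follows.
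\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that, whenever $\sum\sigma_i<2$,
\begin{equation}\label{eq:avg}
\lim_{X\to\infty}\frac1H\int_\R\Phi\Big(\frac{t-t_0}H\Big)\mathcal M_X(t)\,dt=\mathcal M .
\end{equation}
Choose $\eta>0$ with $\frac12\sum\sigma_i+2n\eta<1$. Both sides of \eqref{eq:avg} are multilinear in the $\phi_i$. By a smooth partition of unity, we may assume that $\widehat\phi_i$ is supported in $[u_i-\eta,u_i+\eta]$ for some $|u_i|\le\sigma_i$.

Suppose first that $|\sum u_i|>2n\eta$. Then $\mathcal M=0$. For any complex numbers $\gamma^{(i)}$, the Fourier transform of
$$t\mapsto\prod_i\phi_i\Big((\gamma^{(i)}-t)\frac L{2\pi}\Big)$$
vanishes on $(-n\eta L/2\pi,\,n\eta L/2\pi)$. The Fourier transform of $\Phi((t-t_0)/H)$ is supported within $O(1/H)=o(L)$ of the origin. Hence the integral in \eqref{eq:avg} is zero for large $X$.

Suppose next that $|\sum u_i|\le2n\eta$. The sum of $|u_i|+\eta$ over the indices with $u_i>0$ is at most $\frac12\sum\sigma_i+2n\eta<1$, and the same holds for the remaining indices. So the supports are balanced. By Theorem \ref{thm:pointwise},
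$$\frac1H\int_\R\Big|\Phi\Big(\frac{t-t_0}H\Big)\Big||\mathcal M_X(t)-\mathcal M|\,dt\ll\eps+O_{\eps,T}\Big(\frac1{HL}\Big)+\frac1H\int_{|t|>T}\Big|\Phi\Big(\frac{t-t_0}H\Big)\Big|\log^n(2+|t|)\,dt .$$
The last term tends to $0$ as $T\to\infty$, uniformly for $H\le1$. Since $HL\to\infty$, this proves \eqref{eq:avg}.

It remains to pass to distinct indices. For $B\subseteq\{1,\dots,n\}$ put $\phi_B:=\prod_{i\in B}\phi_i$. M\"obius inversion over the set partitions $\pi$ of $\{1,\dots,n\}$ gives
$$\mathcal D_n(t;X)=\sum_\pi\mu(\pi)\Big\langle\prod_{B\in\pi}D(d,t;\phi_B)\Big\rangle,\qquad\mu(\pi):=\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)! .$$
For each $\pi$, the total support of the functions $\widehat{\phi_B}$ is still less than $2$. By \eqref{eq:avg}, the limit in the theorem exists and equals
\begin{equation}\label{eq:final}
\sum_\pi\mu(\pi)\,\mathcal M\big((\phi_B)_{B\in\pi}\big).
\end{equation}

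That \eqref{eq:final} is the stated integral is the combinatorial identity of \cite[Section 4]{RS}. It can also be seen as follows. Let $\mathbf U$ be a Haar distributed unitary matrix of size $N$ with eigenangles $\vartheta_j$. By Poisson summation,
$$\sum_j\sum_{m\in\mathbb Z}\phi\Big(N\Big(\frac{\vartheta_j}{2\pi}+m\Big)\Big)=\frac1N\sum_{k\in\mathbb Z}\widehat\phi\Big(\frac kN\Big)\operatorname{Tr}\mathbf U^k .$$
By \cite[Theorem 2.1]{DE}, the moments $\mathbb E\prod_i\operatorname{Tr}\mathbf U^{k_i}$ with $k_i\ne0$ and $\sum|k_i|\le2N$ can be computed as if the $\operatorname{Tr}\mathbf U^k$, $k\ge1$, were independent complex Gaussians of variance $k$. Hence the joint moments of these linear statistics tend to \eqref{eq:M} as $N\to\infty$. So \eqref{eq:final} is the limit of the $n$-level densities of the eigenangles, and this limit is given by the sine kernel determinant.
\end{proof}

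\end{document}
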